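\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ir}[1]{\mathbf{#1}}
\newcommand{\irb}[1]{\overline{\mathbf{#1}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large\bf Fermion mass hierarchy and mixings from renormalizable\\[2mm]
$SU(9)$ family unification without flavor symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a renormalizable $SU(9)$ model whose three chiral families come
from $\ir{84}+9(\irb{9})$. No discrete or global symmetry is imposed, and every
gauge invariant coupling is allowed. The vacuum, the light Higgs doublet and the
light fermions are all derived. When three singlet vacuum expectation values are
of a common small order $\ep$, generic couplings give the observed pattern of
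charged fermion masses and quark mixings. The see-saw mechanism gives
non-hierarchical neutrino masses and large lepton mixing. An explicit choice of
couplings, bounded independently of $\ep$, reproduces all masses and mixings
exactly at tree level.
\end{abstract}

\section{Introduction}

Georgi proposed that the families arise from antisymmetric tensors of a unified
group $SU(N)$, and not from copies of one family \cite{Georgi}. Three family
$SU(9)$ models followed \cite{Frampton}. Since the gauge group then
distinguishes the families, one may ask whether it also explains their masses.

Dent, Feger, Kephart and Nandi \cite{DFKN} obtained hierarchical $SU(9)$ mass
matrices in powers of one small parameter. They impose a $Z_2^3\times Z_3$
symmetry, use operators of dimension up to seven, and assume which fermions stay
light. There is also a difficulty with their top quark coupling, which we
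explain in Section 2.1.

Several models do without the discrete symmetry. The closest to ours are Barr's.
His $SU(8)$ model \cite{Barr8} gives the top quark a tree level mass and leaves
the other masses to loops. His $SU(7)$ model \cite{Barr7} assumes supersymmetry,
a matter parity and two hierarchies of vacuum expectation values (VEVs), and
needs higher dimensional operators for $m_u$. He argues that its VEV pattern
would be unnatural without supersymmetry. The supersymmetric $SU(12)$ models of
Albright, Feger and Kephart \cite{AFK} fit the data with a chosen assignment of
the light families. Chen, Mao and Teng \cite{CMT} use $SU(8)$ with three
intermediate scales and gravity induced operators. The $SU(19)$ model of
Ref.~\cite{EFM} fits the data with free VEVs, but it is anomalous and no stable
vacuum was found. None of these works derives both the vacuum and the full
hierarchy from a renormalizable Lagrangian.

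We do so here. Let $M_U$ be the unification scale and $v=174$ GeV. We write
$x\asymp y$ if $x/y$ has a finite nonzero limit as $\ep\to0$. We prove the
following at tree level.

\begin{enumerate}
\item[(i)] There is an open set of Higgs potentials with the following property.
When three mass parameters are of order $\ep^2M_U^2$ and the usual electroweak
tuning is made, the global minimum breaks $SU(9)$ to the standard model (SM),
with one light doublet and three flavon VEVs of order $\ep M_U$.

\item[(ii)] For these potentials, and all fermion couplings outside a set of
measure zero, exactly three families are light, and
\begin{equation}\label{pattern}
\begin{gathered}
(y_u,y_c,y_t)\asymp(\ep^4,\ep^2,1),\qquad
(y_d,y_s,y_b)\asymp(y_e,y_\mu,y_\tau)\asymp(\ep^3,\ep^2,\ep),\\
(|V_{us}|,|V_{cb}|,|V_{ub}|)\asymp(\ep,\ep,\ep^2).
\end{gathered}
\end{equation}
If the Majorana masses of the gauge singlets are of order $\ep^3M_U$, all three
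neutrino masses are $\asymp v^2/(\ep M_U)$ and no lepton mixing angle is
suppressed.

\item[(iii)] Any charged fermion masses and CKM matrix that follow
(\ref{pattern}) within a factor $\Gamma$ are reproduced exactly by couplings
bounded in terms of $\Gamma$ alone. So is any nonsingular neutrino mass matrix,
by a choice of the singlet masses.
\end{enumerate}

Several ingredients are known. The suppression is that of Froggatt and Nielsen
\cite{FN}, and the texture is the doubly lopsided one of Ref.~\cite{BB}.
Messengers without a flavor symmetry were used in Ref.~\cite{FKR}. The way the
mirror $\irb{10}$ is removed follows Ref.~\cite{Barr7}. An automatic anomalous
$U(1)$ in $SU(9)$ was found by Georgi, Hall and Wise \cite{GHW}, for the strong
CP problem. In our model such a $U(1)$ combines with gauge generators to form
the Froggatt--Nielsen symmetry, which makes supersymmetry unnecessary.

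\section{Three families from a single $\ir{84}$}

The fields are listed in Table \ref{fields}. The fermions are left handed. The
chiral set $\ir{84}+9(\irb{9})$ is anomaly free, and under $SU(5)$
\[
\ir{84}\to\irb{10}+4(\ir{10})+6(\ir5)+4(\ir1),\qquad
\ir{36}\to\ir{10}+4(\ir5)+6(\ir1),\qquad
\irb9\to\irb5+4(\ir1).
\]
Thus the three net $\ir{10}$s all come from one irreducible representation.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccc|ccc|}
\hline
field & $\Psi$ & $\chi_n$ & $T_a$ & $\bar T_a$ & $N_j$ & $H_r$ & $\Phi$ & $\Omega_A$\rule{0pt}{2.6ex}\\
\hline
irrep & $\ir{84}$ & $\irb9$ & $\ir{36}$ & $\irb{36}$ & $\ir1$ & $\ir9$ & $\ir{126}$ & $\ir{80}$\rule{0pt}{2.6ex}\\
copies & 1 & 9 & 4 & 4 & 35 & 5 & 1 & 3\\
$Z$ & $-3$ & $-5$ & 1 & $-1$ & 9 & $-4$ & 2 & 0\\
\hline
\end{tabular}
\caption{Fermions (left) and scalars (right). The $\Omega_A$ are Hermitian. The
charge $Z$ is not imposed.}
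\label{fields}
\end{table}

We set $M_U=1$. The $\ir9$ has an orthonormal basis $e_\alpha$
($\alpha=1,\dots,5$, color first) and $f_I$ ($I=1,\dots,4$). Numerical tensor
indices always refer to the $f_I$. The fields $T$, $\Psi$, $\Phi$ are
antisymmetric tensors of rank 2, 3, 4. We write $\rho(X)$ for the action of a
generator $X$ on such tensors, and $\iota_r$ for contraction with $H_r^\dagger$.

\subsection{The Lagrangian and its accidental symmetry}

The scalars have 9-ality $0,\pm1,\pm4$. Listing the fermion bilinears with these
9-alities gives all renormalizable fermion couplings:
\begin{align}\label{L}
\mathcal L={}&\langle\bar T_a,[M_{ab}+\lambda^A_{ab}\rho(\Omega_A)]T_b\rangle
+\kappa_{ar}\langle\bar T_a,\iota_r\Psi\rangle
+y_{anr}\langle\chi_n,\iota_rT_a\rangle
+g_a\,\Psi\wedge T_a\wedge\Phi\nonumber\\
&+\tfrac12h_{ab}\langle\Phi^\dagger,T_a\wedge T_b\rangle
+\tfrac12h'_{ab}\langle\bar T_a\wedge\bar T_b,\Phi\rangle
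+k_{jnr}N_j\langle\chi_n,H_r\rangle
+\tfrac12\mu_{jl}N_jN_l+\text{h.c.}
\end{align}
Every term except the mass $\mu$ conserves $Z$. So does the most general
renormalizable potential. Indeed, a monomial with net numbers $n_H$ and $n_\Phi$
of $H$ and $\Phi$ needs $n_H+4n_\Phi\equiv0$ mod 9 and $|n_H|+|n_\Phi|\le4$. The
only solutions are $(0,0)$ and $\pm(1,2)$, and they have $Z=0$. Hence $U(1)_Z$
is an accidental symmetry, broken softly by $\mu$, and a small $\mu$ is
technically natural.

The operator $\Phi H^{\dagger4}$ would tie the VEVs of the first two families
together. Its $SU(7)$ analogue is renormalizable, which is why Ref.~\cite{Barr7}
needs supersymmetry. Here it has dimension five.

Our top quark coupling comes from $h_{ab}$. The coupling
$\irb{126}\;\irb{126}\;\ir{315}$ used in Ref.~\cite{DFKN} vanishes identically.
To see this, write the $\irb{126}$ as a 4-form $\psi$, and the $\ir{315}$ as
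2-forms $X^A$ with $i_AX^A=0$, where $i_A$ contracts one index. The unique
invariant is $\psi\wedge i_A\psi'\wedge X^A$. Its symmetric part is proportional
to $i_A(\psi\wedge\psi')\wedge X^A=-\psi\wedge\psi'\wedge i_AX^A=0$. A Weyl mass
term of one multiplet with itself is symmetric, so nothing remains.

\subsection{The breaking of $SU(9)$}

We first solve one family of potentials exactly, and then deform it. Put
$B=\Omega_1$, $P=\Omega_2+\frac29$ and $C=\Omega_3+\frac7{27}$, so that their
traces are $0$, $2$ and $\frac73$. Let $\Pi=H_3H_3^\dagger+H_4H_4^\dagger$. Let
$K$ be the $9\times9$ matrix obtained by contracting three indices of $\Phi$
with $\Phi^\dagger$, normalized to $\mathrm{tr}\,K=4|\Phi|^2$. For
$0\le\sigma_0,\sigma_1,\sigma_2\le1$, let $V_\sigma$ be the sum of the squared
norms of
\begin{align*}
&\text{(a)}\quad P^2-P,\qquad B^2-P,\qquad PB-B,\qquad BC+CB;\\
&\text{(b)}\quad C^2-1+(1-\sigma_1^2)P+\tfrac59\Pi;\\
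&\text{(c)}\quad H_r^\dagger H_s-\delta_{rs},\qquad BH_r,\qquad (C-\tfrac23)H_r\qquad(r,s=3,4);\\
&\text{(d)}\quad (B-1)H_2,\qquad |H_2|^2-\sigma_2^2,\qquad H_1-CH_2,\qquad |H_1|^2-\sigma_1^2\sigma_2^2;\\
&\text{(e)}\quad \rho(B)\Phi,\qquad [\rho(C)+\tfrac13\rho(P)-2]\Phi,\qquad K-\sigma_0^2(P+\Pi);\\
&\text{(f)}\quad H_5-\tfrac12(\Phi\wedge\Phi)^\dagger,\qquad |H_5|^2 .
\end{align*}
In (f) an 8-index tensor is identified with a $\irb9$. The potential $V_\sigma$
is renormalizable, and its quartic part is positive definite. Up to
$SU(9)\times U(1)_Z$, its only zero is
\begin{equation}\label{vac}
\begin{gathered}
P=f_1f_1^\dagger+f_2f_2^\dagger,\qquad B=f_2f_2^\dagger-f_1f_1^\dagger,\\
C=\diag(1,1,1,-1,-1)\oplus\begin{pmatrix}0&\sigma_1\\ \sigma_1&0\end{pmatrix}
\oplus\diag(\tfrac23,\tfrac23),\\
H_I=s_If_I,\qquad H_5=0,\qquad \Phi=\sigma_0\,f_1\wedge f_2\wedge f_3\wedge f_4,
\end{gathered}
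\end{equation}
where
\[
(s_1,s_2,s_3,s_4)=(\sigma_1\sigma_2,\ \sigma_2,\ 1,\ 1).
\]
Note that $s_1$ is induced by the other two VEVs. It is not a separate input.

To verify (\ref{vac}), note that (a) and the traces fix $P$ and $B$, and (c)
fixes $H_3$ and $H_4$. The matrix $C$ commutes with $P=B^2$ and is off-diagonal
on its range. On the five remaining directions $C^2=1$ and $\mathrm{tr}\,C=1$.
This fixes $C$, and (d) fixes $H_2$ and $H_1$.

Now consider a component of $\Phi$ with $n_c$ color indices, $n_w$ weak indices
and $n_I$ indices $I$. The first two relations in (e) require $n_1=n_2$ and
\[
n_c-n_w+\tfrac23(n_1+n_3+n_4)=2 .
\]
Hence $n_1+n_3+n_4$ is 3 or 0. This leaves the singlet $\Phi^{1234}$ and one
weak doublet $d$, with $(n_c,n_w)=(3,1)$. The relation for $K$ sets $d=0$ and
$|\Phi^{1234}|=\sigma_0$. The remaining phases are removed by the three $U(1)$s
given in Section 3.

The massless scalars are the solutions of the linearized relations, and we find
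them in the same order. From $P^2=P$, the variation $\delta P$ is pure gauge, so
we set it to zero. Then $PB=B$ and $B^2=P$ make $\delta B$ pure gauge. By (c),
$\delta H_3$ and $\delta H_4$ are removed by a rotation of $\ker P$, whose
determinant is compensated on the range of $P$. Next, (c) and $BC+CB=0$ confine
$\delta C$ to the entry $C^1{}_2$ and the $5\times5$ block, and (b) makes that
block an $SU(5)$ rotation. By (d) and (e), only $H_2^{\,2}$, $\Phi^{1234}$ and
$d$ can still vary, while $\delta H_1$ and $\delta H_5$ are determined by them.

From now on we also write $\sigma_0,\sigma_1,\sigma_2$ for the complex fields
$\Phi^{1234}$, $C^1{}_2$, $H_2^{\,2}$, which we call flavons. The modulus of a
flavon is massive when its VEV is nonzero. So if all $\sigma_j\neq0$, the only
massless scalars are Goldstone modes and one doublet $H_{\rm SM}$. By (f), it
enters the fields as
\begin{equation}\label{higgs}
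d^\dagger=c\,H_{\rm SM},\qquad H_5=c\,\sigma_0H_{\rm SM},\qquad
c=(1+\sigma_0^2)^{-1/2},
\end{equation}
up to signs. It has no other components.

We now pass to a general potential near $V_0$. The zero of $V_0$ preserves
$G_0=G_{\rm SM}\times U(1)^3$, where one $U(1)$ is global. The space normal to
its orbit consists of the light fields $(\sigma_j,d)$ and massive fields. By the
implicit function theorem, minimizing over the massive fields makes them
analytic, $G_0$ covariant functions of the light fields and their conjugates.
The three flavons have independent $U(1)^3$ charges (Table \ref{charges}). Hence
the reduced potential $W$ is an analytic function of $u_j=|\sigma_j|^2$ and
$u_d=|d|^2$.

For $V_0$ itself,
\begin{equation}\label{W}
W=4u_0^2+\xi u_1^2+u_2^2+4u_d^2+O(u^3),\qquad \xi>0 .
\end{equation}
The terms in $u_0$ and $u_d$ come from $K$, and the term in $u_2$ from
$|H_2|^2$. On the range of $P$, the expressions $P^2-P$ and (b) become
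$\delta P$ and $\delta P+u_1$. They cannot both vanish, so $\xi>0$. The only
other terms quadratic in the light fields are cancelled by $H_1$ and $H_5$.

Adding $|H_2|^2$, $|PC|^2$, $|\Phi|^2$ or $|\iota_3\Phi|^2$ to $V_0$ changes the
linear part of $W$ by $u_2$, $2u_1$, $u_0+u_d$ or $u_0$. These are independent.
So the couplings near $V_0$ can be parametrized by the four linear coefficients
of $W$ and the remaining couplings $\eta$.

Fix any small $\eta$ and any small $\sigma$. The conditions
$\partial W/\partial u=0$ at $u=(\sigma_0^2,\sigma_1^2,\sigma_2^2,0)$ determine
the four linear coefficients. They are analytic in the $u_j$ and of order
$\sigma^2$. The condition for $u_d$ is the electroweak tuning. By (\ref{W}), $W$
is strictly convex, so this point is its unique minimum. It is also the global
minimum of the full potential, because the positive definite quartic part keeps
that minimum near the zero orbit of $V_0$. This proves (i). For the limit
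$\ep\to0$ we take $\sigma_j=\ep\hat\sigma_j$ with $\hat\sigma_j>0$ fixed.

\section{Fermion Masses and Mixings}

The three $U(1)$s in $G_0$ are generated by
$\diag(a\mathbb 1_5,b_1,\dots,b_4)+\zeta Z$, with $5a+\sum b_I=0$ and
$b_3=b_4=4\zeta$. Define
\[
q_I=b_I-4\zeta,\quad q_0=18\zeta+q_1+q_2,\quad
t=2a+\zeta,\quad \ell=-a-5\zeta,\quad \nu=9\zeta .
\]
Then $q_3=q_4=0$, the three charges $q_0,q_1,q_2$ are independent, and
\begin{equation}\label{ids}
3t+\ell=-q_0,\qquad \nu+\ell-2t=q_0,\qquad 2\nu=q_0-q_1-q_2 .
\end{equation}
Table \ref{charges} lists the resulting charges. In particular $s_I$ has charge
$q_I$.

\begin{table}[ht]
\centering
\begin{tabular}{|cc|cc|cc|cc|}
\hline
$\sigma_0$ & $q_0$ & $T^{\alpha\beta}$ & $t$ & $\chi_\alpha$ & $\ell$ & $N$ & $\nu$\rule{0pt}{2.6ex}\\
$\sigma_1$ & $q_1-q_2$ & $\Psi^{\alpha\beta I}$ & $t+q_I$ & $\bar T_{\alpha I}$ & $\ell-q_I$ & $\chi_I$ & $-\nu-q_I$\\
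$\sigma_2$ & $q_2$ & $\bar T_{\alpha\beta}$ & $-t$ & $T^{\alpha I}$ & $-\ell+q_I$ & $\Psi^{IJK}$ & $\nu+q_I+q_J+q_K$\\
$H_{\rm SM}$ & $-2t$ & $\Psi^{\alpha\beta\gamma}$ & $-t-q_0$ & $\Psi^{\alpha IJ}$ & $-\ell+q_I+q_J$ & & \\
\hline
\end{tabular}
\caption{Charges under the $U(1)^3$ left unbroken at $\sigma=0$.}
\label{charges}
\end{table}

We will use one selection rule. An analytic function of the flavons and their
conjugates that has definite charge equals the lowest monomial of that charge
times an analytic function of the $u_j$. This follows from its power series. The
rule applies to every VEV and to every component of the light doublet. It
therefore applies to all the mass terms and Yukawa couplings that follow from
(\ref{L}).

\subsection{The up sector}

For each of $Q$, $u^c$ and $e^c$, the superheavy mass matrix has five rows,
$\bar T_a$ and $\Psi^{\alpha\beta\gamma}$, and eight columns, $T_a$ and
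$\Psi^{\alpha\beta I}$. The last row has an overall factor $\sigma_0$, which we
divide out. The column $\Psi^{\alpha\beta I}$ has a factor $\bar s_I$.

Suppose that the minor formed from the columns $T_a$ and $\Psi^{\alpha\beta4}$
is nonzero at $\sigma=0$. Then for small nonzero $\sigma$ exactly three states
are light. The $i$th has unit component along $\Psi^{\alpha\beta i}$, and its
components along $T_a$ and $\Psi^{\alpha\beta4}$ are $\bar s_i$ times analytic
functions. The Gram matrix $G$ of these states is diagonal and positive at
$\sigma=0$. Normalizing with $G^{-1/2}$ preserves analyticity and the charges
$t+q_i$. The selection rule then gives
\begin{equation}\label{Yu}
(Y_u)_{ij}=\bar s_i\bar s_j\,U_{ij},\qquad\text{that is,}\qquad
Y_u\sim\begin{pmatrix}\ep^4&\ep^3&\ep^2\\ \ep^3&\ep^2&\ep\\ \ep^2&\ep&1\end{pmatrix},
\end{equation}
where $U$ is analytic in the $u_j$.

\subsection{The down sector and the charged leptons}

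For each of $d^c$ and $L$, the mass matrix has 22 rows, $T_a^{\alpha I}$ and
$\Psi^{\alpha IJ}$, and 25 columns, $\bar T_{a\alpha I}$ and $\chi_{n\alpha}$.
Multiply the column $\bar T_{\alpha I}$ by $\bar s_I$. Divide the row
$T^{\alpha I}$ by $\bar s_I$ and the row $\Psi^{\alpha IJ}$ by
$\bar s_I\bar s_J$.

This creates no poles. Suppose an entry is multiplied in total by
$\bar\sigma_j^{\,p}$. By Table \ref{charges} it already contains $\sigma_j^p$ if
$p\ge0$, and $\bar\sigma_j^{\,-p}$ if $p<0$. So the rescaled matrix is analytic
in the $u_j$.

Suppose that its minor without the columns $\chi_1,\chi_2,\chi_3$ is nonzero at
$\sigma=0$. Then exactly three states are light. They have an analytic
orthonormal basis in which all three have charge $\ell$. From (\ref{ids}),
\begin{equation}\label{Yd}
(Y_d)_{ij}=\sigma_0\bar s_iD_{ij},\qquad (Y_e)_{ij}=\sigma_0\bar s_iE_{ij},\qquad
Y_{d,e}\sim\begin{pmatrix}\ep^3&\ep^3&\ep^3\\ \ep^2&\ep^2&\ep^2\\ \ep&\ep&\ep\end{pmatrix},
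\end{equation}
with $D$ and $E$ analytic. The row index labels the $\ir{10}$ in both cases.

\subsection{The hierarchy for generic couplings}

So far (\ref{Yu}) and (\ref{Yd}) are upper bounds. We first state the conditions
under which they imply (\ref{pattern}), and then show that these hold
generically. We take the $\sigma_j$ positive.

Each Yukawa matrix has the form $Y=SAS'$ with $S=\diag(s_1,s_2,1)$. Here $S'=S$
for $Y_u$ and $S'=\sigma_0\mathbb 1$ otherwise. In the latter case we rotate the
$\irb5$s so that $A_0=A|_{\sigma=0}$ is upper triangular. Suppose that the
lower right principal minors of $A_0$ are nonzero. Then $A_0=R\Delta R'$, where
$\Delta$ is diagonal and $R$, $R'$ are unit upper and lower triangular.

The product of the $m$ largest singular values of $Y$ is the norm of its matrix
of $m\times m$ minors. The lower right minor dominates this matrix. Hence
$y_i\simeq|\Delta_i|s_iS'_{ii}$, which gives the masses in (\ref{pattern}).

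After normalization, $Y$ tends to a matrix with only a 33 entry, and
$(Y^\dagger)^{-1}$ to a matrix with only a 11 entry. Applying these two matrices
to their dominant right singular vectors gives the heaviest and the lightest
left singular vectors of $Y$. Their components are
\[
s_i\,[R_{i3}+o(1)]\qquad\text{and}\qquad (s_1/s_i)\,[\,\overline{(R^{-1})_{1i}}+o(1)].
\]
Their inner products give $V_{ub}$, $1-|V_{tb}|^2$ and $1-|V_{ud}|^2$. By
unitarity,
\begin{equation}\label{ckm}
|V_{ij}|=(s_i/s_j)\,\big[\,|(R_u^{-1}R_d)_{ij}|+o(1)\big],\qquad i<j .
\end{equation}

Thus (\ref{pattern}) holds if finitely many quantities are nonzero: the minors
of Sections 3.1 and 3.2, the minors of the three $A_0$, and the three
coefficients in (\ref{ckm}). Up to positive normalization factors, each
condition is the nonvanishing of a rational function of the real and imaginary
parts of the couplings in (\ref{L}). These functions depend continuously on
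$\eta$. It is therefore enough to find one point, at $\eta=0$, where none
vanishes.

Take the vacuum (\ref{vac}) and the following \emph{reference couplings}. Let
$g_a=\delta_{a4}$, $\kappa_{ar}=\delta_{ar}$ and $h'=0$. Let the mass operator of
the $T_a$ be diagonal in $a$ and equal to $\cM_a=M_a+\lambda_a\rho(C)$. Write
$M_a(x)=M_a+\lambda_ax$, and require $M_a(x)\ne0$ for $-2\le x\le2$. Relabel
$\chi_4,\dots,\chi_9$ as $\chi_{[ar]}$ with $1\le a<r\le4$. The only nonzero
$y_{anr}$ are
\[
y_{i,i,5}=z_i\quad(i=1,2,3),\qquad y_{a,[ar],r}=1 .
\]

The fields $Q$, $u^c$, $e^c$ have $\rho(C)=x=0,2,-2$. The minor of Section 3.1
is $\pm M_1(x)M_2(x)M_3(x)\neq0$. The light states obey
$T_4=\Psi^{\alpha\beta4}=0$ and $M_i(x)T_i\pm s_i\Psi^{\alpha\beta i}=0$. With a
suitable phase, the $i$th normalized state has the component
\begin{equation}\label{n}
n_i(x)=\frac{s_i}{\sqrt{|M_i(x)|^2+s_i^2}}
\end{equation}
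along $T_i$.

In the $\irb5$ sector, eliminating $T$ and $\bar T$ leaves the mass terms
\begin{equation}\label{eff}
\pm\langle\chi_{[ar]},\iota_r\cM_a^{-1}\iota_a\Psi\rangle .
\end{equation}
The operator $\cM_a$ mixes only $f_1$ with $f_2$, and $\Psi^{\alpha11}=0$. So
(\ref{eff}) pairs $\chi_{[ar]\alpha}$ with $\Psi^{\alpha ar}$ alone, with mass
$\pm s_as_r(\cM_a^{-1})_{rr}$. Let $x=1$ for color and $x=-1$ for weak $\alpha$.
The last factor is $1/M_a(x+\frac23)$ for $r=3,4$. For $r=2$ it is
$M_1(x)/[M_1(x+\sigma_1)M_1(x-\sigma_1)]$. The rescaling of Section 3.2 removes
the factors $s_as_r$, so that minor is nonzero, also at $\sigma=0$. The light
$\irb5$s are exactly $\chi_1,\chi_2,\chi_3$.

Let $n(x)=\diag(n_i(x))$, and let $h$ now denote the upper left $3\times3$ block
of $h_{ab}$. Using (\ref{higgs}), we obtain, exactly in $\sigma$,
\begin{equation}\label{exact}
Y_u=c\,n(0)\,h\,n(2),\qquad
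Y_d=c\,\sigma_0\,\diag(z_in_i(0)),\qquad
Y_e=c\,\sigma_0\,\diag(z_in_i(-2)).
\end{equation}
Take $\lambda_a=0$ and $z_i=1$, and let $\sigma\to0$. Then $D$ and $E$ are
diagonal and invertible, and $U$ is an arbitrary symmetric matrix. So $R_d=1$
and $R_u$ is arbitrary, and all the conditions can be met. This proves the
charged fermion part of (ii).

\subsection{An exact fit}

Let $0<\sigma_j\le1$, and let target Yukawa eigenvalues $y^u_i,y^d_i,y^e_i$ and a
CKM matrix $V$ be given. Suppose that
\[
y^u_i/s_i^2,\qquad d_i=y^d_i/(\sigma_0s_i),\qquad l_i=y^e_i/(\sigma_0s_i)
\]
all lie in $[1/\Gamma,\Gamma]$, and that
$|V_{ij}|\le\Gamma\min(s_i/s_j,s_j/s_i)$. Below, $\lesssim$ hides constants that
depend only on $\Gamma$.

Choose $M_4=1$, $\lambda_4=0$, $z_i=2\Gamma/c$ and
\[
M_i(0)=\sqrt{(2\Gamma/d_i)^2-s_i^2},\qquad
M_i(-2)=\mathrm i\sqrt{(2\Gamma/l_i)^2-s_i^2}.
\]
Both moduli lie between $\sqrt3$ and $2\Gamma^2$. One value is real and the
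other imaginary, so $M_i(x)\ne0$ for all real $x$. By (\ref{n}) and
(\ref{exact}), $Y_d$ and $Y_e$ are the target diagonal matrices. Also
$s_i\lesssim n_i(x)\lesssim s_i$ for $x=0,\pm2$.

It remains to arrange $Y_uY_u^\dagger=\cK$, where
$\cK=V^\dagger\diag(y^u_i)^2\,V$. Put $\Theta=n(2)n(0)^{-1}$. Write
$\Theta\cK\Theta=O\delta^2O^\dagger$, with $O$ unitary and $\delta$ diagonal,
positive and increasing. The symmetric matrix
\begin{equation}\label{h}
h=c^{-1}\,n(2)^{-1}\,O\delta O^T\,n(2)^{-1}
\end{equation}
gives $Y_u=\Theta^{-1}O\delta O^T$, and hence $Y_uY_u^\dagger=\cK$.

We check that $h$ is bounded. Since $\Theta$ and $\Theta^{-1}$ are bounded,
$s_k^2\lesssim\delta_k\lesssim s_k^2$. The bounds on $V$ give
$\cK_{ii}\lesssim s_i^2$ and $(\cK^{-1})_{ii}\lesssim(s_1s_i)^{-2}$. These imply
$|O_{i3}|\lesssim s_i$ and $|O_{i1}|\lesssim s_1/s_i$. Unitarity gives
$|O_{12}|^2\le|O_{21}|^2+|O_{31}|^2\lesssim(s_1/s_2)^2$. So
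$|O_{ik}|\lesssim s_i/s_k$ for all $i$ and $k$. Therefore
$|(O\delta O^T)_{ij}|\lesssim s_is_j$ and $|h_{ij}|\lesssim1$. This proves the
charged fermion part of (iii).

\section{Phenomenology}

\textbf{Neutrino Masses and Mixings:} We extend the reference couplings as
follows. Three singlets have $k_{j,j,5}=1$, $j=1,2,3$. The other 32 are labelled
by pairs $(n,I)$ and have $k_{(n,I),n,I}=1$. We use all 36 pairs except
\[
([34],1),\qquad([34],2),\qquad([23],1),\qquad([24],1).
\]
Let $\mu=\mu_0\oplus\mu'$, where $\mu_0$ acts on the first three singlets.

The four omitted fields $\chi_{nI}$ pair with the $\Psi^{IJK}$ through
(\ref{eff}). The first two pair with $\Psi^{134}$ and $\Psi^{234}$ through an
invertible $2\times2$ block of $\cM_3^{-1}$. The last two pair with $\Psi^{123}$
and $\Psi^{124}$, with masses $s_2$ times a nonzero diagonal entry of
$\cM_2^{-1}$. So the Dirac matrix between the 36 $\chi_{nI}$ and the 32 singlets
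plus four $\Psi^{IJK}$ is block triangular and invertible. There are no
$\chi\chi$ terms, because $h'=0$. All these states are therefore massive.

The light doublet couples the light leptons only to $N_1,N_2,N_3$, which do not
mix with the other singlets. Hence
\begin{equation}\label{seesaw}
m_\nu=-c^2\sigma_0^2v^2\,\mu_0^{-1}
\end{equation}
in the basis where $Y_e$ is diagonal. Any nonsingular $m_\nu$ can be obtained,
and this completes (iii).

For generic couplings, put $\mu=\ep^3\hat\mu$ and eliminate $T^{IJ}$ and
$\bar T_{IJ}$, whose mass matrix is invertible at $\sigma=0$. This contributes at
most $O(v^2)$ to $m_\nu$. Let $(p_1,\dots,p_4)=(2,1,0,0)$, and let
$p_\Psi=p_I+p_J+p_K$ for $\Psi^{IJK}$. By the selection rule and (\ref{ids}), the
remaining masses and Yukawa couplings contain at least the following powers of
$\ep$:
\[
\begin{array}{lll}
NN:\ 3, & N\chi_I:\ p_I, & \Psi\chi_I:\ |p_\Psi-p_I|,\\
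\chi_I\chi_J:\ 1+|3-p_I-p_J|,\quad & \Psi\Psi':\ 1+|3-p_\Psi-p_{\Psi'}|,\quad & \\
LN:\ 1, & L\chi_I:\ 3-p_I, & L\Psi:\ 1+p_\Psi .
\end{array}
\]
There is no $N\Psi$ term.

Give weight $\frac32$ to $N$, $p_I-\frac32$ to $\chi_I$, $-\frac12$ to
$\Psi^{134}$ and $\frac12$ to the other three $\Psi^{IJK}$. Rescale the fields so
that each term is divided by $\ep$ to the total weight of its singlets. The mass
matrix then has a limit as $\ep\to0$, in which the $\chi\chi$ and $\Psi\Psi$
blocks vanish. The $LN$ couplings become $\ep^{-1/2}[\hat Y+O(\ep)]$, and the
other Yukawa couplings become $O(\ep^{1/2})$.

Suppose that the limiting $36\times39$ Dirac block, between $\chi$ and
$(N,\Psi)$, has full rank. Let the $35\times3$ matrix $F$ consist of the $N$
components of a basis of its kernel. Inverting the limiting matrix gives
\begin{equation}\label{mnu}
m_\nu=-\frac{v^2}{\ep}\Big[(\hat YF)(F^T\hat\mu F)^{-1}(\hat YF)^T+O(\ep)\Big].
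\end{equation}
At the reference couplings the pairings found above survive the limit. So the
block has full rank and $\hat YF$ is invertible there, and hence generically. As
$\hat\mu$ varies, the bracket in (\ref{mnu}) ranges over all invertible symmetric
matrices, while $Y_e$ does not change. For generic $\hat\mu$, no mass ratio or
mixing angle is suppressed. This completes (ii). For $\ep=1/20$ and
$M_U=2\times10^{16}$ GeV, the scale $v^2/(\ep M_U)$ is about $0.03$ eV.

\medskip
\textbf{Size of the Couplings:} Representative SM running masses at
$2\times10^{16}$ GeV \cite{XZZ} are, in MeV,
\[
m_{u,c,t}=(0.48,\,235,\,74000),\quad m_{d,s,b}=(1.14,\,22,\,1000),\quad
m_{e,\mu,\tau}=(0.47,\,99,\,1690).
\]
We take $|V_{us}|,|V_{cb}|,|V_{ub}|=0.225,\,0.045,\,0.004$. With
$\sigma_1=\sigma_2=1/20$ and $\sigma_0=1/100$, these twelve quantities divided by
their predicted monomials all lie between $0.1$ and $5$.

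The choice $z_i=2\Gamma/c$ made above is convenient but far from optimal. For
these data one can take instead
\[
n(0)=\diag(0.01,\,0.05,\,0.55),\qquad n(2)=0.55\,n(0),\qquad
n_i(-2)=n_i(0)\,y^e_i/y^d_i .
\]
By (\ref{n}), the triples $(|M_i(2)|,|M_i(-2)|,2|M_i(0)|)$ are then
$(0.45,0.61,0.50)$, $(1.82,0.22,2.00)$ and $(3.15,0.40,3.04)$. Each obeys the
strict triangle inequalities. So phases exist with $M_i(2)+M_i(-2)=2M_i(0)$ and
with $M_i(x)\neq0$ on $[-2,2]$. Since $\Theta\propto\mathbb 1$, we may take
$Y_u=V^\dagger\diag(y^u_i)V^*$. Then (\ref{exact}) gives
$z_i\approx(0.07,0.25,1.0)$ and $|h_{ij}|\le2.6$. By (\ref{seesaw}), a neutrino
mass of $0.05$ eV needs a singlet mass of $6\times10^{10}$ GeV.

\medskip
\textbf{FCNC and Higgs Decays:} Only one doublet is light. The light mass
matrices are proportional to its Yukawa matrices, up to corrections suppressed by
superheavy masses, so its tree level couplings are those of the SM. The Goldstone
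boson of $U(1)_Z$ has couplings suppressed by $1/(\ep M_U)$. Although $Z$ has a
color anomaly, $\mu$ breaks it explicitly, and we do not claim a solution of the
strong CP problem.

\medskip
\textbf{Radiative Corrections and Limitations:} Our proofs are at tree level. A
symmetry argument indicates that the texture is stable, since loop corrections
to the matching at $M_U$ respect $U(1)^3$ except through $\mu$. A term containing
$\mu$ is $O(\ep^3)$. In $Y_u$ it is $O(\ep^4)$, because the $q_0$ charge of $\mu$
must be cancelled. Such terms do not exceed the entries of (\ref{Yu}) and
(\ref{Yd}). We have not computed thresholds below $M_U$.

The size of $\ep$ is an input, as in Ref.~\cite{DFKN}. It requires three scalar
mass parameters to be small, in addition to the electroweak tuning. The scale of
$\mu$ is also an input. The gauge coupling is not asymptotically free, with one
loop coefficient
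\[
b=33-\tfrac23(43)-\tfrac13(20)-\tfrac16(27)=-\tfrac{41}6,
\]
but $\alpha^{-1}$ falls by only about 7 between $M_U$ and the Planck mass. Gauge
coupling unification and the proton lifetime depend on the superheavy spectrum
and are not analyzed here.

\end{document}
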